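\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Br}{\textup{Br}}
\newcommand{\CH}{\textup{CH}}
\newcommand{\A}{\textup{A}}
\newcommand{\HH}{\textup{H}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Spec}{\textup{Spec}}
\newcommand{\Kum}{\textup{Kum}}
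\newcommand{\Sel}{\textup{Sel}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\Res}{\textup{Res}}
\newcommand{\pr}{\textup{pr}}
\newcommand{\E}{\textup{E}}

\begin{document}

\title[0-cycles on Kummer fibrations]{Local-global principle for 0-cycles on Kummer fibrations over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: zero-cycles, Brauer--Manin obstruction, fibration method, K3 surfaces, Heegner points}
\thanks{\textit{MSC 2020}: 14G12 (11G05, 11G35, 14C25)}

\begin{abstract}
We prove an unconditional fibration theorem for 0-cycles in which the fibres are K3 surfaces. Let $X\to B$ be a fibration over $\Q$ whose generic fibre is the Kummer surface of a product of two sufficiently independent elliptic curves. The base is any smooth projective variety with points everywhere locally, and nothing is required of the shape of the degenerate fibres. We show that the local-to-global sequence $(\E)$ is exact for $X$ if and only if it is exact for $B$. This gives $(\E)$ for families of Calabi--Yau threefolds, and for K3 fibrations over Grassmannians, Ch\^atelet surfaces and homogeneous spaces. No finiteness of Tate--Shafarevich groups is assumed: the 0-cycles come from Heegner points of large conductor.
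\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $X$ be a smooth projective geometrically integral variety over a number field $k$. A conjecture of Colliot-Th\'el\`ene--Sansuc and Kato--Saito (see \cite{CT95}, \cite[\S1.1]{Wi}) predicts that the complex
$$\varprojlim_{n}\CH_{0}(X)/n\to\prod_{v}\varprojlim_{n}\CH'_{0}(X_{k_v})/n\to\Hom(\Br X,\Q/\Z)\leqno(\E)$$
is exact. For a curve this follows from the finiteness of the Tate--Shafarevich group of its Jacobian \cite{Sa}. In higher dimension the main tool is the fibration method. Harpaz and Wittenberg \cite{HW16} showed that $(\E)$ passes from the fibres to the total space of a rationally connected fibration over $\P^m$, or over a curve satisfying $(\E)$. Liang \cite{Li} took up the question of more general bases, prompted by a question of Salberger on Grassmannians. His theorems need a hypothesis on the rational points of the base over finite extensions, the vanishing of $\HH^1(\cO)$ and $\HH^2(\cO)$ on the base, and a local-global principle for the fibres.

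These arguments give nothing unconditional for K3 fibres, because the local-global principle for the fibres is not available. Ieronymou \cite{Ie} and Balestrieri--Newton \cite{BN} deduce statements on 0-cycles on K3 surfaces from a conjecture on their rational points. Swinnerton-Dyer's method proves Hasse principles for certain quotients of products of curves, assuming that Tate--Shafarevich groups are finite; see \cite{SSD} and the recent paper of Colliot-Th\'el\`ene, Scavia and Skorobogatov \cite{CSS}. Gazaki and Koutsianas \cite{Ga} obtain evidence for $p$-primary parts of $(\E)$ on some products of elliptic curves.

\subsection{Our results}
We treat a class of K3 fibrations with no unproved hypothesis on the fibres and no geometric hypothesis on the base. The terminology is explained in \S\ref{notation}. Roughly, two elliptic curves are \emph{independent} if their Galois representations modulo each prime are large and unrelated, and \emph{separated} if each can degenerate without the other.

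\begin{thm}[\textit{cf.} Theorem \ref{main}]\label{intro}
Let $B$ be a smooth projective geometrically integral variety over $\Q$ with points in every completion. Let $\cE,\cE'$ be independent elliptic curves over $\Q(B)$, and suppose that they are separated or that $B$ is $\Q$-rational. Let $X\to B$ be a smooth projective model of the Kummer surface of $\cE\times\cE'$.

Then $(\E)$ is exact for $X$ if and only if it is exact for $B$.
\end{thm}

Such pairs $\cE,\cE'$ exist over every base of dimension at least $2$. Apart from local solubility, the only arithmetic input from the base is $(\E)$ over $\Q$ itself. Liang asks in \cite[\S2.3]{Li} whether the hypothesis on the base can be weakened in this way in his setting. Here is one consequence; others are listed in \S\ref{applications}.

\begin{cor}\label{BV}
Let $E$ be an elliptic curve over $\Q$ whose Galois representation modulo every prime is surjective. Let $Z\to\P^1_\Q$ be an elliptic K3 surface with a section and $24$ nodal fibres. Then $(\E)$ is exact for the Borcea--Voisin Calabi--Yau threefold resolving $(E\times Z)/(-1,-1)$.
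\end{cor}

The proof does not pass through a Hasse principle. We show that every family of local 0-cycles on $X$ which dies on $B$ is approximated by a global one. If this failed, there would be an unexpected reciprocity law on a fibre $\Kum(E\times E')$ over a totally real field. We contradict it with a 0-cycle made from two points, one on a twist of $E$ and one on the same twist of $E'$. The twisting character has two factors. A tame factor of order $p$ shrinks a Selmer group to a line in a chosen position. A wild factor of very large order leaves this Selmer group unchanged and forces a Heegner point to have infinite order. The line is then generated by an actual point.

The non-vanishing rests on the equidistribution theorem of Cornut and Vatsal \cite{CV1}. Our derivation follows \cite{CV2}, which was extended to tame conductors by Aflalo and Nekov\'a\v{r} \cite{AN}. The idea of climbing an anticyclotomic tower to turn Selmer classes into points is due to \c{C}iperiani and Wiles \cite{CW}. The control of Selmer groups follows Kolyvagin \cite{Ko}, Mazur--Rubin \cite{MR} and Howard \cite{Ho}.

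\section{Main results and applications}

\subsection{Notation and terminology}\label{notation}
All fields have characteristic $0$, apart from residue and coefficient fields. We write $G_\kappa$ for the absolute Galois group of a field $\kappa$, and $M^\wedge=\varprojlim M/n$ for an abelian group $M$. For a smooth projective variety $X$, the degree $0$ part of $\CH_0(X)$ is $\A_0(X)$. At a finite place $\CH'_0(X_{\Q_v})=\CH_0(X_{\Q_v})$, while $\CH'_0(X_\R)$ is the quotient of $\CH_0(X_\R)$ by norms from $\mathbb C$.

Any 0-cycle can be moved into a given dense open subset \cite[Compl\'ement]{CT05}. A rational map between smooth projective varieties acts on $\CH_0$ through its graph and on Brauer groups by purity, compatibly with the Brauer--Manin pairing. In particular $(\E)$ is a birational invariant.

\begin{defn}
Two elliptic curves $E,E'$ over a field $\kappa$ are \emph{independent at $p$} if the image of $G_\kappa$ in $\GL(E[p])\times\GL(E'[p])$ contains $\SL_2(\F_p)\times\SL_2(\F_p)$. They are \emph{independent} if this holds for every prime $p$.
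\end{defn}

Let $B$ be smooth, projective and geometrically integral over $\Q$. Let $\cE,\cE'$ be elliptic curves over $\Q(B)$, extended to elliptic schemes over a dense open $U\subset B$.

\begin{defn}
The curves $\cE,\cE'$ are \emph{separated} if there are a prime $v$ and a point $t\in U(\overline{\Q}_v)$ such that $j(\cE'_t)$ is integral and $j(\cE_t)$ is not, and if the same holds with the two curves exchanged (for a possibly different $v$).
\end{defn}

Let $\cY\to U$ be the smooth family of K3 surfaces $\Kum(\cE_t\times\cE'_t)$, the minimal resolutions of $(\cE_t\times\cE'_t)/\pm1$. A \emph{Kummer fibration} attached to $\cE,\cE'$ is a morphism $f:X\to B$ extending $\cY\to U$, with $X$ a smooth projective compactification of $\cY$. The exceptional curve over the origin meets the image of $\cE\times0$ in a section $s:U\to\cY$. We have $f_*s_*=1$ on $\CH_0(B)$, over every extension of $\Q$. We put
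$$\A_0(X/B)=\textup{Ker}\,[f_*:\CH_0(X)\to\CH_0(B)],$$
and we let $\A_0(X/B)_v$ be the kernel of $f_*:\CH'_0(X_{\Q_v})\to\CH'_0(B_{\Q_v})$.

\subsection{Statements of the main results}

\begin{thm}\label{main}
Let $f:X\to B$ be a Kummer fibration attached to $\cE,\cE'$. Suppose that
\begin{enumerate}
\item $B(\Q_v)\neq\emptyset$ for every place $v$;
\item $\cE$ and $\cE'$ are independent;
\item either $B$ is $\Q$-rational, or $\cE$ and $\cE'$ are separated.
\end{enumerate}
Then the map
$$\A_0(X/B)^\wedge\to\prod_v\A_0(X/B)_v^\wedge$$
is surjective, and $f_*$ identifies the homology of $(\E)$ for $X$ with the homology of $(\E)$ for $B$.
\end{thm}

For fibrations in abelian surfaces we lose a factor $2$.

\begin{thm}\label{abelian}
Keep the hypotheses of Theorem \ref{main}. Let $Z_1$, $Z_2$ and $Z$ be smooth projective models over $\Q$ of the total spaces of $\cE$, $\cE'$ and $\cE\times_U\cE'$. If $(\E)$ is exact for $Z_1$ and $Z_2$, then the homology of $(\E)$ for $Z$ is killed by $2$.
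\end{thm}

\subsection{Several remarks on the theorems}

\begin{rem}
The local groups in Theorem \ref{main} can be non-zero, at arbitrarily many places. Take $B=\Spec(\Q)$, an odd prime $p$ and a prime $v\equiv1\bmod p$. Suppose that both curves are Tate curves over $\Q_v$ whose parameters are $p$-th powers. Then $\mu_p^{\otimes2}$ is a direct summand of $\cE[p]\otimes\cE'[p]$. The cycle class of $([a]-[0])\times([b]-[0])$, for $a,b\in\Q_v^*$, is the Hilbert symbol of $a$ and $b$ in this summand. Hence $\A_0(X_{\Q_v})/p\ne0$.
\end{rem}

\begin{rem}
The proof needs closed points of $B$ whose residue field is totally real and has a place with completion $\Q_p$. This is the reason for working over $\Q$ and for hypothesis (1). Hypothesis (2) lets us move the Selmer groups of the two curves one at a time; isogenous curves are not covered. We make no claim about rationally connected fibres over a general base.
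\end{rem}

\subsection{Applications}\label{applications}
The sequence $(\E)$ is exact for smooth projective models of the following varieties. Each may serve as the base, provided it has points everywhere locally.
\begin{enumerate}
\item[($B_1$)] $\Q$-rational varieties, for instance Grassmannians.
\item[($B_2$)] Homogeneous spaces of connected linear groups \cite{HW20}.
\item[($B_3$)] Conic bundles over $\P^m$, for instance Ch\^atelet surfaces \cite{HW16}.
\item[($B_4$)] Curves whose Jacobian has finite Tate--Shafarevich group \cite{Sa}.
\item[($B_5$)] The total spaces that Theorem \ref{main} produces over these bases. The theorem can thus be iterated.
\end{enumerate}
Here are pairs satisfying hypotheses (2) and (3).
\begin{enumerate}
\item[($F_1$)] Suppose that both curves have geometric monodromy group $\SL_2(\Z)$, and that each has reduction of type $\textup{I}_1$ along some divisor where the other has good reduction. Inertia then supplies elements $(\tau,1)$ and $(1,\tau')$ with $\tau,\tau'$ standard transvections. Their conjugates generate $\SL_2(\Z)^2$, so the curves are independent. Points that are $v$-adically close to a general algebraic point of either divisor, for $v$ large, show that they are separated. If $\dim B\geq2$, one gets such a pair by pulling back a general pencil of plane cubics with a rational base point along two general very ample pencils $B\dashrightarrow\P^1$.
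\item[($F_2$)] Let $B$ be $\Q$-rational. Let $\cE$ be constant with surjective Galois representation modulo every prime, and let $\cE'$ have geometric monodromy $\SL_2(\Z)$. The Galois image contains $1\times\SL_2(\F_p)$ and the two determinants agree, so the curves are independent. This gives Corollary \ref{BV}.
\item[($F_3$)] Let $y^2=h(x)$ and $y^2=h'(x)$ be independent elliptic curves over $\Q$; almost all pairs ordered by height are independent \cite{Jo}. Let $g\in\Q[t_1,\dots,t_m]$ be non-constant and squarefree, or let $g=1$. Twisting the first curve by $g$ preserves independence. Hence $(\E)$ is exact for smooth projective models of
$$y^2=h(x)\,h'(x')\,g(t_1,\dots,t_m).$$
\end{enumerate}
Theorem \ref{abelian} applies to Schoen's Calabi--Yau threefolds. Take two pencils of plane cubics over $\Q$, each with a rational base point and $12$ nodal members, and with no singular value in common. For their fibre product, $(\E)$ is exact up to a group killed by $2$.

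\section{Proofs of the theorems}

\subsection{Preliminaries for the proofs}\label{prelim}
Let $E,E'$ be elliptic curves over a field $\kappa$, and let $Y=\Kum(E\times E')$ with its base point $o$ as above. For a quadratic character $\delta$ of $G_\kappa$, the surface $Y$ is also the Kummer surface of $E^\delta\times E'^\delta$. For $a\in E^\delta(\kappa)$ and $b\in E'^\delta(\kappa)$, let
$$\{a,b\}\in\A_0(Y)$$
be the image of the exterior product $([a]-[0])\times([b]-[0])$. This symbol is biadditive, commutes with field extensions, and satisfies the projection formula for norms.

\begin{lem}\label{symbols}
For every $y\in Y(\kappa)$ there are $\delta,a,b$ with $[y]-[o]=\{a,b\}$. If $2b=0$, then $\{a,b\}=0$.
\end{lem}

\begin{proof}
If $2b=0$, the map $E^\delta\times\{b\}\to Y$ factors through $E^\delta/\pm1=\P^1$. So $(a,b)$ and $(0,b)$ have the same class in $\CH_0(Y)$. This proves the second claim. By symmetry it also shows that $(a,0)$, $(0,b)$ and $(0,0)$ have class $[o]$ for all $a,b$. A rational point $y$ off the exceptional curves lifts to some $E^\delta\times E'^\delta$. A rational point on an exceptional curve has the class of the corresponding rational $2$-torsion point. The first claim follows.
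\end{proof}

From now until the end of \S\ref{two}, we fix a prime $p$, a totally real field $F\ne\Q$, a totally imaginary quadratic extension $K/F$, and a place $P$ of $F$ which splits in $K$ and has $F_P=\Q_p$. Hats on fields and algebras denote finite ad\`eles.

The profinite group $C=\widehat K^*/K^*\widehat F^*$ is a quotient of $\Gal(K^{\rm ab}/K)$. Let $I$ be the restricted product of the groups $K_w^*/F_w^*$ over the finite places $w\neq P$. Let $\cT$ be its maximal compact subgroup, so that $I/\cT$ is free abelian on the split places. Since $K^*/F^*$ is discrete in $\widehat K^*/\widehat F^*$, the map from $\Z_p^*\subset\Q_p^*=K_P^*/F_P^*$ to $C/\cT$ has finite kernel and cokernel. The quotient $\Gamma$ of $C/\cT$ by its torsion is therefore isomorphic to $\Z_p$. Let $K_\infty/K$ be the corresponding extension.

\begin{lem}\label{tower}
The kernel of $I\to\Gamma$ is $\cT$. Thus a finite place $w\ne P$ has trivial decomposition group in $K_\infty/K$ if it is not split in $K$, and infinite decomposition group if it is split.
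\end{lem}

\begin{proof}
If $x\in I$ is in the kernel, then $x^h\in\alpha\cT$ for some $h\geq 1$ and $\alpha\in K^*/F^*$. The component of $\alpha$ at $P$ is trivial, so $\alpha=1$. As $I/\cT$ is torsion-free, $x\in\cT$.
\end{proof}

The arithmetic content of the paper is the next statement. We write $a_w(E)$ for the conductor exponent of $E$ at $w$.

\begin{prop}\label{key}
Let $E,E'$ be modular elliptic curves over $F$, and put $V=E[p]$, $V'=E'[p]$ and $Y=\Kum(E\times E')$. Suppose that
\begin{enumerate}
\item[(a)] both curves have good reduction at the finite places ramified in $K$;
\item[(b)] $[F:\Q]+\sum_{w\textup{ inert}}a_w(E)$ is odd, and likewise for $E'$;
\item[(c)] $E_K$ and $E'_K$ are independent at $p$, and $F(V,V')\cap K_\infty=F$ if $p=2$.
\end{enumerate}
Let $\varphi_w:\A_0(Y_{F_w})\to\F_p$ be homomorphisms indexed by the finite places, almost all zero, such that $\sum_w\varphi_w$ vanishes on $\A_0(Y)$. Let $w_0$ be a finite place inert in $K$.

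Then $\varphi_{w_0}(\{a,b\})=0$ for all $a\in E(F_{w_0})$ and $b\in E'(F_{w_0})$.
\end{prop}

The proof occupies \S\S\ref{points}--\ref{two}. Fix a finite set $\Sigma$ of places of $F$ containing $w_0$, the places above $p\infty$, those ramified in $K$, those of bad reduction for either curve, and those where $\varphi_w\ne0$.

By Lemma \ref{tower}, a decomposition group at $w_0$ in $D=\Gal(K_\infty/F)$ is generated by an involution $c$. We have $D=\Gamma\rtimes\langle c\rangle$, with $c$ acting by inversion. Fix a topological generator $\gamma$ of $\Gamma$. For $n\geq3$, let $\zeta$ be a primitive $p^n$-th root of unity and put $\cO_n=\Z[\zeta]$. The group $D$ acts on $\cO_n$, with $\gamma$ acting as multiplication by $\zeta$ and $c$ as complex conjugation. Let $\psi_n$ be the character of $\Gamma$ sending $\gamma$ to $\zeta$.

Put $k=K$ if $p$ is odd, and $k=F$ if $p=2$. A character $\chi:G_k\to\mu_p\subset\cO_n^*$ is \emph{admissible} if it is trivial at all finite places above $\Sigma$ and its restriction to $G_K$ factors through $C$. Let $\cO_n(\chi)$ be $\cO_n$ with the action of $G_k$ multiplied by $\chi$. Define abelian varieties over $k$ by
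$$A_{n,\chi}=E\otimes_\Z\cO_n(\chi),\qquad A'_{n,\chi}=E'\otimes_\Z\cO_n(\chi).$$
Thus $A_{n,\chi}(\kappa)=(E(\bar\kappa)\otimes\cO_n(\chi))^{G_\kappa}$. We omit $\chi$ when it is trivial; the varieties $A_n,A'_n$ are defined over $F$. The element
$$\varpi=\zeta-1\quad(p\text{ odd}),\qquad\varpi=\zeta+\zeta^{-1}\quad(p=2)$$
acts on these varieties over $k$. It generates the prime above $p$ of $\cO_n$ in the first case, and of $\cO_n^+=\Z[\zeta+\zeta^{-1}]$ in the second.

\subsection{Points on dihedral twists}\label{points}
We need one and the same character to work for $E$ and $E'$. We therefore prove non-vanishing for each prescribed character of large order, by the method of \cite{CV2}.

\begin{prop}\label{rank}
For every admissible $\chi$, the groups $A_{n,\chi}(k)$ and $A'_{n,\chi}(k)$ are infinite for all large $n$.
\end{prop}

\begin{proof}
It suffices to show that $(\chi\psi_n)^{-1}$ occurs in $E(K^{\rm ab})\otimes\mathbb C$. This gives $A_{n,\chi}(K)\otimes\Q\neq0$. For $p=2$, the group $\Gal(K/F)$ acts semilinearly on this $\Q(\zeta)$-vector space, so it has non-zero invariants.

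By (b), there is a quaternion algebra $\BB$ over $F$ ramified exactly at all real places but one and at the inert places with $a_w(E)$ odd. Fix an embedding $K\subset\BB$, and identify $\BB_P$ with $\textup M_2(\Q_p)$ so that $K_P$ is diagonal. Let $\mathcal S_J$ be the Shimura curve over $F$ of level $J\subset\widehat\BB^*$. Its CM points are the points $[z,g]$, where $z$ is a fixed point of $K^*$ and $g\in\widehat\BB^*$. We normalise the reciprocity map so that $x\in\widehat K^*$ sends $[z,g]$ to $[z,xg]$.

We use the following theorem of Cornut and Vatsal \cite[Cor.~2.10, Thm.~3.5]{CV1}.
\begin{quote}
Let $\sigma_1,\dots,\sigma_r\in\Gal(K^{\rm ab}/K)$ have pairwise distinct images in the quotient of $C$ by the image of $I$. Let $\mathfrak v$ be a prime inert in $K$ at which $\BB$ is split and $J$ is maximal. Fix a place of $K^{\rm ab}$ above $\mathfrak v$. Then all but finitely many points $x$ of the form $[z,g]$, $g\in\BB_P^*$, have this property: if $s_i$ is a supersingular point on the geometric component containing the reduction of $\sigma_ix$, for $1\le i\le r$, then there is $\sigma\in\Gal(K^{\rm ab}/K)$ such that $\sigma\sigma_ix$ reduces to $s_i$ for every $i$.
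\end{quote}

Let $\Pi$ be the direct limit over $J$ of the $\Q$-vector spaces spanned by the morphisms $\mathcal S_J\to E$ which kill the Hodge class. As $E$ is modular, $\Pi\otimes\mathbb C$ is the finite part of its Jacquet--Langlands transfer to $\BB^*$ \cite[Ch.~3]{YZZ}. Its central character is trivial. Write $\nu(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)\in\BB_P^*$. For each character $\theta:\Z_p\to\mu_p$ there is a non-zero $\phi\in\Pi\otimes\Q(\mu_p)$ such that
$$\phi(x\cdot t)=\chi(t)\phi(x)\quad(t\in\cT),\qquad \phi(x\cdot\nu(b/p))=\theta(b)\phi(x)\quad(b\in\Z_p).$$
This is a local statement. At $P$ and at the other split places it is clear in the Kirillov model. At a non-split place it is the theorem of Tunnell and Saito \cite{Tu,SaH}. Indeed, every character of $K_w^*/F_w^*$ occurs in the principal series at a place of good reduction. At an inert place of bad reduction $\chi_w$ is trivial, and it occurs on the split or the division algebra according as $a_w(E)$ is even or odd. At almost all places one takes the spherical vector.

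After scaling, $\phi$ is an $F$-morphism $\mathcal S_J\to A=E\otimes\Z[\mu_p]\simeq E^{p-1}$ satisfying these identities. The geometric components of $\mathcal S_J$ are conjugate over $F$, so $\phi$ is non-constant on each. Fix one $\phi$ for each of the $p$ characters $\theta$.

Let $H/K$ have Galois group $G=C/(\cT\cap\textup{Ker}\,\chi)$. Almost all inert primes split completely in $H/K$. Reducing modulo two of them, of different residue characteristics, shows that $A(H)_{\rm tors}$ is finite. Let $G_0$ be the finite group $\textup{Ker}(G\to\Gamma)$. Choose $\sigma_1,\dots,\sigma_r$ representing $G_0$ modulo the image of $\cT$. By Lemma \ref{tower}, they satisfy the hypothesis of the quoted theorem.

Let $p^m$ be the conductor of $\psi_n$ on $\Z_p^*$; it tends to infinity with $n$. Take $\theta(b)=\psi_n(1+bp^{m-1})$ and the corresponding $\phi$, and put
$$x_n=[z,\nu(p^{-m})],\qquad y_n=\sum_i\chi(\sigma_i)^{-1}\phi(\sigma_ix_n)\in A(H).$$
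The group $G_0$ acts on $y_n$ by $\chi$. For $a=1+bp^{m-1}$ we have
$$\textup{diag}(a,1)\,\nu(p^{-m})=\nu(p^{-m})\,\nu(b/p)\,\textup{diag}(a,1).$$
So for large $n$ the group $1+p^{m-1}\Z_p$ acts on $y_n$ by $\psi_n$.

The fibres of $\phi$ modulo $\mathfrak v$ have size bounded independently of $\mathfrak v$, for almost all $\mathfrak v$. By Eichler's mass formula, the number of supersingular points on each component tends to infinity with the norm of $\mathfrak v$. Choose $\mathfrak v$ so that each $\phi$ takes more than $\#A(H)_{\rm tors}$ values on the supersingular points of each component. The conductors of the points $x_n$ tend to infinity, so the quoted theorem applies to $x_n$ for large $n$. Varying $s_1$ and fixing the other $s_i$, we see that $y_n$ has more than $\#A(H)_{\rm tors}$ conjugates. Hence it has infinite order.

It follows that $E(H)\otimes\mathbb C$ contains a character $\chi\psi$, where $\psi$ is a character of $\Gamma$ agreeing with $\psi_n$ on the image of $1+p^{m-1}\Z_p$. This image is $\Gamma^{p^{n-1}}$, so $\psi=\psi_n^e$ with $e\equiv1\bmod p$. Then $\chi\psi=(\chi\psi_n)^e$. As $E(H)\otimes\Q$ is a rational representation, the conjugate character $(\chi\psi_n)^{-1}$ occurs too.
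\end{proof}

\subsection{From points to 0-cycles}

\begin{lem}\label{pairing}
For fields $\kappa\supset k$ there are biadditive maps
$$\langle\ ,\ \rangle:A_{n,\chi}(\kappa)\times A'_{n,\chi}(\kappa)\to\A_0(Y_\kappa),$$
depending on $\chi$ only through $\chi|_{G_\kappa}$ and commuting with field extensions, such that
\begin{enumerate}
\item $\langle\varpi a,b\rangle=\langle a,\bar\varpi b\rangle$;
\item if $G_\kappa$ fixes $1\in\cO_n(\chi)$, then $\langle a\otimes1,b\otimes1\rangle$ equals $2\{a,b\}$ for $p$ odd and $\{a,b\}$ for $p=2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Xi\subset\cO_n(\chi)$ be the $G_\kappa$-set of powers of $\zeta$.

Suppose that $p$ is odd. Multiplication by $x^{p^{n-1}}-1$ embeds $\cO_n(\chi)$ equivariantly in $\Z[x]/(x^{p^n}-1)=\Z[\Xi]$. So $a$ and $b$ give points of $E$ and $E'$ over the \'etale $\kappa$-algebra attached to $\Xi$. Let $\langle a,b\rangle$ be the norm to $\kappa$ of their symbol. Multiplication by $\zeta$ is an automorphism of $\Xi$, so $\langle\zeta a,\zeta b\rangle=\langle a,b\rangle$, which gives (1). In case (2) the algebra is split, and the pairing is $\{a,b\}+\{-a,-b\}$.

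Suppose that $p=2$. Then $\cO_n(\chi)$ is the quotient of $\Z[\Xi]$ by the relations $[-x]=-[x]$. Let $\kappa'$ be the \'etale algebra attached to $\Xi/\pm1$, and let $\delta$ be its double cover $\Xi$. Then $A_{n,\chi}(\kappa)=E^\delta(\kappa')$, and likewise for $E'$. Let $\langle a,b\rangle$ be the norm of $\{a,b\}\in\A_0(Y_{\kappa'})$. Property (2) is immediate. Over $\kappa\otimes_FK$, multiplication by $\zeta$ is again an automorphism of $\Xi$. If $N$ is the norm from $\kappa\otimes_FK$ to $\kappa$, then $\varpi a=N(\zeta a)$ and $\varpi b=N(\zeta^{-1}b)$. The projection formula gives
$$\langle\varpi a,b\rangle=N\langle\zeta a,b\rangle=N\langle a,\zeta^{-1}b\rangle=\langle a,\varpi b\rangle.\qedhere$$
\end{proof}

Let $T=T_pE\otimes\cO_n(\chi)$ be the Tate module of $A_{n,\chi}$. If $p$ is odd, then $W_1=T/\varpi=V$. If $p=2$, put
$$\Omega=\F_2[[\Gamma]],\qquad u=\gamma+\gamma^{-1},\qquad\Lambda=\F_2[[u]],\qquad W=V\otimes\Omega.$$
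Here $\Gamma$ acts on $\Omega$ by multiplication and $c$ by $\gamma\mapsto\gamma^{-1}$. We have $\Omega=\Lambda\oplus\Lambda\gamma$. For fixed $j$ and large $n$, sending $\zeta$ to $\gamma$ identifies $T/\varpi^j$ with $W_j=W/u^j$. In both cases $W_j$ is independent of $n$ and $\chi$. (For odd $p$ we only use $j=1$.) Kummer theory gives injections
$$A_{n,\chi}(\kappa)/\varpi^j\hookrightarrow\HH^1(\kappa,W_j).$$

These modules are self-dual. For odd $p$ we use the Weil pairing $\omega$ on $V$; it is the reduction of the pairing on $T$ given by the form $x\bar y$ on $\cO_n$. For $p=2$ we use the $\cO_n^+$-valued form $(x\bar y+\bar xy)/\varpi$ on $\cO_n$. Its values on the basis $1,\zeta$ are $2/\varpi$ on the diagonal and $1$ off it. It therefore reduces to the perfect $\Lambda$-bilinear form on $\Omega$ with
$$(1,1)=(\gamma,\gamma)=0,\qquad(1,\gamma)=(\gamma,1)=1.$$

At every finite place, the Kummer image is isotropic for the local pairing. To see this, multiply the form on $\cO_n$ by any element of its ring of values and take the trace to $\Z$. The result defines a homomorphism from $A_{n,\chi}$ to its dual, for which Kummer classes are orthogonal by Tate's local duality \cite[I.3]{Mi}. So the cup product on $T$ vanishes on Kummer classes, and we reduce modulo $\varpi^j$.

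Fix a non-principal ultrafilter on the integers $n\ge3$. We say \emph{for most $n$} to mean for all $n$ in some member of it. A sequence in a finite set takes a single value for most $n$, which we call its \emph{limit}. Put
$$M_n=\bigoplus_wA_n(k_w),$$
where $w$ runs over the finite places of $k$ above $\Sigma$. Let $L_{w,j}$ be the limit of the subgroups $A_n(k_w)/\varpi^j$ of the finite group $\HH^1(k_w,W_j)$, and put $L_1=\bigoplus_wL_{w,1}$. Then $L_1=M_n/\varpi$ for most $n$. An admissible $\chi$ is trivial at these places, so there is a localisation map $A_{n,\chi}(k)\to M_n$. A prime on any of these symbols refers to $E'$.

In \S\ref{odd} and \S\ref{two} we define two disjoint sets of primes of $F$, the \emph{$E$-primes} and the \emph{$E'$-primes}. For finite sets $Q$ and $Q'$ of such primes we define admissible characters \emph{adapted} to $(Q,Q')$, and show that they exist. The definitions are symmetric in $E$ and $E'$. We then prove the following.

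\begin{prop}\label{span}
Let $\lambda:L_1\to\F_p$ be a non-zero linear form. There are a finite set $Q$ of $E$-primes and $x\in L_1$ with $\lambda(x)\ne0$ such that the following holds. For every $Q'$ and every $\chi$ adapted to $(Q,Q')$, the element $x$ lies in the image of $A_{n,\chi}(k)$ for most $n$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{key}, assuming Proposition \ref{span}]
Suppose that $\varphi_{w_0}(\{a,b\})\neq0$. If $k=K$, compose the $\varphi_w$ with norms to get forms on the groups $\A_0(Y_{k_w})$. Their sum vanishes on $\A_0(Y_k)$. Consider
$$\beta_n=\sum_w\varphi_w\circ\langle\ ,\ \rangle:M_n\times M'_n\to\F_p.$$
The decomposition group at $w_0$ fixes $1\in\cO_n$. By Lemma \ref{pairing}(2), $\beta_n(a\otimes1,b\otimes1)$ is $\varphi_{w_0}(\{a,b\})$ if $p=2$, and four times this if $p$ is odd. So $\beta_n\ne0$.

Let $e$ be maximal with $\beta_n(\varpi^eM_n,M_n')\ne0$. By Lemma \ref{pairing}(1), the form $\beta_n(\varpi^e\cdot,\cdot)$ descends to a non-zero form on $M_n/\varpi\times M'_n/\varpi$. Let $\beta\ne0$ be the limit of these forms on $L_1\times L'_1$.

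By Proposition \ref{span}, choose $Q$ and $x$ with $\beta(x,\cdot)\ne0$. By the same proposition for $E'$, choose $Q'$ and $x'$ with $\beta(x,x')\ne0$. Let $\chi$ be adapted to $(Q,Q')$. For most $n$, the elements $x$ and $x'$ come from points $a_n\in A_{n,\chi}(k)$ and $b_n\in A'_{n,\chi}(k)$. Then $\sum\varphi_w$ takes the non-zero value $\beta(x,x')$ on the global class $\langle\varpi^ea_n,b_n\rangle$, a contradiction.
\end{proof}

We use Poitou--Tate duality \cite[I.4.10]{Mi} in the following form. Given local conditions $\mathcal F\subset\mathcal G$, a linear form on $\mathcal G/\mathcal F$ kills the Selmer group of $\mathcal G$ exactly when it is the sum of the local pairings with a class in the Selmer group of the orthogonal conditions $\mathcal F^\perp$. By passage to the limit, this also holds for a compact module and its discrete dual.

\subsection{Selmer groups for odd $p$}\label{odd}
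Here $k=K$. Let $\epsilon$ be the character of $K/F$. A superscript $\pm$ denotes an eigenspace of $\Gal(K/F)$. The space $L_1$ is stable under $\Gal(K/F)$, because $A_n$ is defined over $F$.

An \emph{$E$-prime} is a prime $\ell\notin\Sigma$, inert in $K$, whose Frobenius has both eigenvalues $1,-1$ on $V$ and neither on $V'$. Its norm is $-1$ modulo $p$. So $K_\ell$ has a unique cyclic extension of degree $p$ which is dihedral over $F_\ell$, and it is ramified. The group $G_{K_\ell}$ acts trivially on $V$, and
$$\HH^1(K_\ell,V)=\HH^1_{\rm ur}\oplus\HH^1_{\rm tr},$$
where the \emph{transverse} subspace $\HH^1_{\rm tr}$ consists of the homomorphisms factoring through that extension. Both summands are maximal isotropic. For each sign, their eigenspaces are lines which pair non-trivially. Also $\HH^1(K_\ell,V')=0$, since $G_{K_\ell}$ fixes no vector of $V'$.

Let $\mathcal P$ be the set of primes outside $\Sigma$ which split in $K$ and whose Frobenius fixes no non-zero vector of $V$ or $V'$. An admissible $\chi$ is \emph{adapted} to $(Q,Q')$ if it is ramified at every prime of $Q\cup Q'$ and unramified outside $Q\cup Q'\cup\mathcal P$.

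\begin{lem}
Adapted characters exist.
\end{lem}

\begin{proof}
We seek a class in $\HH^1(F,\Z/p\otimes\epsilon)$ with prescribed components on $\Sigma\cup Q\cup Q'$ and further ramification only in $\mathcal P$. By duality, it suffices to show that a class $\theta\in\HH^1(F,\mu_p\otimes\epsilon)$ trivial at all primes of $\mathcal P$ is zero.

On $G_{K(\mu_p)}$ the class $\theta$ is a homomorphism. By Chebotarev's theorem, it kills every element acting on $(V,V')$ as $(-\tau,-\tau')$ with $\tau,\tau'$ unipotent. These pairs generate $\SL_2(\F_p)^2$, which is the image of $G_{K(\mu_p)}$. So $\theta$ vanishes on $G_{K(\mu_p)}$, a subgroup of index prime to $p$.
\end{proof}

\begin{lem}\label{cheb}
Let $\xi^\pm\in\HH^1(K,V)^\pm$. There are infinitely many $E$-primes at which each non-zero class among $\xi^+,\xi^-$ has non-zero localisation.
\end{lem}

\begin{proof}
View $\xi^+$ and $\xi^-$ as classes over $F$ with values in $V$ and $V\otimes\epsilon$. Put $N=K(V,V')$. The central element $(-1,-1)$ of $\Gal(N/F)$ shows that restriction to $G_N$ is injective. By irreducibility, a non-zero class restricts to a surjection $G_N\to V$.

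By (c), we can modify a complex conjugation by an element of $G_K$ to get $g\in G_F\setminus G_K$ with determinant $-1$, trace zero on $V$, and non-zero trace on $V'$. For $h\in G_N$, a non-zero class $\xi$ is trivial at a prime with Frobenius $hg$ exactly when $\xi(h)+\xi(g)$ lies in the image of $g-1$, a line. This excludes one coset of a subgroup of index $p\geq3$. Two such cosets do not cover $G_N$. We conclude by Chebotarev's theorem.
\end{proof}

Let $\Sel_Q\subset\HH^1(K,V)$ consist of the classes which lie in $L_{w,1}$ above $\Sigma$, are transverse at $Q$, and are unramified elsewhere. These conditions are isotropic.

\begin{lem}\label{oddclass}
Let $\chi$ be adapted to $(Q,Q')$. For most $n$, the group $A_{n,\chi}(K)/\varpi$ is a non-zero subspace of $\Sel_Q$. In particular $\Sel_Q\ne0$ for every $Q$.
\end{lem}

\begin{proof}
The group is non-zero by Proposition \ref{rank} and the Mordell--Weil theorem. The local cohomology of $V$ vanishes above $Q'\cup\mathcal P$. So only the condition at $\ell\in Q$ needs checking.

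The character $\psi_n$ is trivial on $G_{K_\ell}$. Take a generator $t$ of tame inertia and a Frobenius element $g\in G_{K_\ell}$ with $\chi(g)=1$. On $T$, the element $t$ acts by a primitive $p$-th root of unity $\eta$, and $g\equiv1\bmod p$. For a cocycle $\xi$ with values in $T$, the relation $gtg^{-1}=t^q$, where $q\equiv1\bmod p$, gives
$$(\eta-1)\xi(g)=(g-1)\xi(t)\in pT.$$
As $p\geq3$, the element $\varpi$ divides $p/(\eta-1)$. Hence $\xi(g)\in\varpi T$, which says that the reduction of $\xi$ is transverse.
\end{proof}

\begin{proof}[Proof of Proposition \ref{span} for odd $p$]
Put $d^\pm(Q)=\dim\Sel_Q^\pm$, and write $Q\ell$ for $Q\cup\{\ell\}$. The kernel of $\loc_\ell$ is the same on $\Sel_Q$ and on $\Sel_{Q\ell}$. Thus $d^\pm(Q\ell)\le d^\pm(Q)+1$. If $\loc_\ell$ is non-zero on $\Sel_Q^\pm$, global reciprocity forces it to vanish on $\Sel_{Q\ell}^\pm$, and so $d^\pm(Q\ell)=d^\pm(Q)-1$.

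Choose $Q$ with $d=\dim\Sel_Q\geq1$ minimal. If both eigenspaces were non-zero, Lemma \ref{cheb} would lower $d$ by $2$. So $\Sel_Q$ has a single sign. Choose $\ell$ with $\loc_\ell\ne0$ on it. By minimality, the eigenspaces of $\Sel_{Q\ell}$ have dimension $d-1$ for that sign and $1$ for the other. Then $Q\ell$ is minimal too, so $d=1$. We have shown that one-dimensional Selmer groups of both signs occur.

Choose a sign $\sigma$ with $\lambda\ne0$ on $L_1^\sigma$. Choose $Q$ such that $\Sel_Q$ is spanned by a class $\xi$ of sign $-\sigma$. Since $\Sel_Q^\sigma=0$, duality gives a class $\theta\in\HH^1(K,V)^\sigma$, transverse at $Q$ and unramified outside $\Sigma\cup Q$, whose pairing with $L_1^\sigma$ is $\lambda$. By Lemma \ref{cheb}, take a new $E$-prime $\ell$ at which $\xi$ and $\theta$ are both non-zero.

Then $\Sel_{Q\ell}^{-\sigma}=0$. By Lemma \ref{oddclass}, $\Sel_{Q\ell}$ is a line. It is spanned by a class $\xi'$ of sign $\sigma$ with $\loc_\ell\xi'\ne0$. The local pairing of $\xi'$ and $\theta$ at $\ell$ is non-zero, so reciprocity gives $\lambda(\xi')\neq0$. By Lemma \ref{oddclass} again, the set $Q\ell$ and the localisation $x$ of $\xi'$ have the required property.
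\end{proof}

\subsection{Selmer groups for $p=2$}\label{two}
Here $k=F$. The Selmer groups modulo $u$ need not become small, so we work over $\Lambda$. Put $N=K_\infty(V,V')$. By (c),
$$\Gal(N/F)=\GL(V)\times\GL(V')\times D.$$
An \emph{$E$-prime} is a prime $\ell\notin\Sigma$ with a chosen Frobenius element $\Fr$ whose image is $(1,g',c)$, where $g'$ has order $3$. For each $E$-prime and each $E'$-prime we also fix a ramified quadratic character $\chi_\ell$ of $G_{F_\ell}$. An admissible $\chi$ is \emph{adapted} to $(Q,Q')$ if it restricts to $\chi_\ell$ at each $\ell\in Q\cup Q'$, and all other finite places where it ramifies are split in $K$.

Adapted characters exist. By Dirichlet's theorem, choose $x\in F^*$ with the required square classes at the finite places of $\Sigma\cup Q\cup Q'$ and with prescribed signs, which is a unit elsewhere except for a simple zero at one prime $\mathfrak q$. For a suitable choice of signs, reciprocity for the norm residue symbol $(x,K/F)$ forces $\mathfrak q$ to split in $K$. Take the character of $F(\sqrt x)$.

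The Cartier dual of $W$ is $W^*=W[1/u]/W$. Since $W_1$ has no invariants, $\HH^1(F,W)$ is torsion-free over $\Lambda$, and $\HH^1(F,W_j)=\HH^1(F,W^*)[u^j]$. We call a class of $\HH^1(F,W)$ \emph{primitive} if it is not divisible by $u$.

Define $\pr:\Omega\to\Lambda$ by $\pr(x+y\gamma)=y$. We have $(c-1)(x+y\gamma)=uy$. Hence $\pr\circ c=\pr$, and $W^{\Fr}=V\otimes\Lambda$ at an $E$-prime $\ell$. For a class $\xi$ unramified at $\ell$, put
$$\xi[\ell]=\pr\,\xi(\Fr).$$
This lies in $V\otimes\Lambda$ for coefficients $W$, and in $V\otimes\Lambda[1/u]/\Lambda$ for coefficients $W^*$. For $\xi'\in\HH^1(F_\ell,W)$, let $\partial\xi'\in V\otimes\Lambda$ be its value on a generator of tame inertia. The local pairing of an unramified $\xi$ with $\xi'$ is $\omega(\xi[\ell],\partial\xi')$. We write $\Res$ for the coefficient of $u^{-1}$.

\begin{lem}\label{cheb2}
Let $\Theta\subset\HH^1(F,W^*)$ be a finite subgroup and $\alpha:\Theta\to V$ a homomorphism. There are infinitely many $E$-primes $\ell$ with $\Res\,\theta[\ell]=\alpha(\theta)$ for all $\theta\in\Theta$.
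\end{lem}

\begin{proof}
Consider the homomorphism $G_N\to\Hom(\Theta,V)$ sending $h$ to $\theta\mapsto\Res\,\pr\,\theta(h)$. Its image is stable under $\GL(V)$, and $V$ is absolutely irreducible. If the map were not surjective, some non-zero $\theta$ would satisfy $\Res\,\pr\,\theta(G_N)=0$.

A non-zero $\Gamma$-stable subgroup of $W^*$ contains a non-zero $\Gamma$-invariant element. Such an element has the form $v\otimes(1+\gamma)/u$, and $\Res\,\pr$ sends it to $v\ne0$. So $\theta(G_N)=0$. But $\HH^1(\Gal(N/F),W^*)=0$, because the normal subgroup of order $3$ of $\GL(V)$ has no invariants in $W^*$. Thus $\theta=0$, and the map is surjective.

Hence some $g\in G_F$ with image $(1,g',c)$ satisfies $\Res\,\pr\,\theta(g)=\alpha(\theta)$ on $\Theta$. Chebotarev's theorem gives Frobenius elements close to $g$. Their images in $D$ are $\gamma^{2a}c$ with $a$ close to $0$. After conjugation by an element close to $1$, this image is $c$.
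\end{proof}

For a finite place $w\in\Sigma$, put $L_w=\varprojlim_jL_{w,j}\subset\HH^1(F_w,W)$. For an $E$-prime $\ell$, define $L_\ell$ in the same way from the twists of $A_n$ by $\chi_\ell$. In both cases $L_w/u^j=L_{w,j}$.

\begin{lem}\label{local2}
\begin{enumerate}
\item Each $L_w[1/u]$ is its own orthogonal in $\HH^1(F_w,W)[1/u]$.
\item At an $E$-prime, $\partial:L_\ell\to V\otimes\Lambda$ is surjective and its kernel is killed by $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We know that $L_w$ is isotropic. Put $d=[F_w:\Q_2]$ if $w\mid2$, and $d=0$ otherwise. The $2$-adic completion of the group of local points has rank $2d$ over the discrete valuation ring $\cO_n^+\otimes\Z_2$. So $L_{w,j}$ has length $h^0(F_w,W_j)+2dj$. By the local Euler characteristic formula, this is half the length of $\HH^1(F_w,W_j)$. Letting $j$ grow, we see that $L_w$ has half the rank of $\HH^1(F_w,W)$.

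(2) Inertia acts on $T$ through $\pm1$. Evaluation on a generator identifies $\HH^1(F_\ell,T)$, which is the Kummer image, with $(T/2)^{\Fr}$. If $(2)=(\varpi^e)$ in $\cO_n^+$, then
$$(T/2)^{\Fr}=V\otimes(\cO_n^+/2)\ \oplus\ V\otimes\varpi^{e-1}\zeta.$$
For $j<e$ this maps onto $V\otimes\Lambda/u^j$, and $\varpi$ times the kernel lies in $\varpi^j(T/2)^{\Fr}$. The claim follows in the limit.
\end{proof}

Let $\Sel_Q\subset\HH^1(F,W)$ consist of the classes which lie in $L_w$ at the finite places of $\Sigma\cup Q$ and are unramified at the other finite places. It is a free $\Lambda$-module of finite rank. No condition is imposed at the real places. There $\HH^1(F_w,W)$ is torsion, because $\Omega[1/u]$ is a free module over $\Lambda[1/u][\Gal(\mathbb C/\R)]$. So the real places contribute nothing to the $\Lambda$-valued reciprocity law.

\begin{lem}\label{class2}
Let $\chi$ be adapted to $(Q,Q')$. Then $\Sel_Q$ contains a primitive class whose reduction modulo $u$ comes from $A_{n,\chi}(F)$ for most $n$.
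\end{lem}

\begin{proof}
By Proposition \ref{rank}, choose points $a_n\in A_{n,\chi}(F)$ not divisible by $\varpi$. For fixed $j$, their Kummer classes in $\HH^1(F,W_j)$ are unramified outside a fixed finite set, so they lie in a finite group. Their limits define a primitive class in $\HH^1(F,W)$, which satisfies the conditions at $\Sigma\cup Q$.

At a prime of $Q'$ the local cohomology vanishes, since the square of Frobenius fixes no vector of $W_j$. At a split prime outside $\Sigma$, a power of Frobenius acts on $W$ as a non-trivial element of $\Gamma$, by Lemma \ref{tower}. So Frobenius fixes no vector of $W$, and every local class is unramified.
\end{proof}

Consequently, if $\Sel_Q$ has rank one, then it is saturated in $\HH^1(F,W)$. In that case the reduction of a generator comes from $A_{n,\chi}(F)$ for most $n$, whatever the adapted character $\chi$.

\begin{proof}[Proof of Proposition \ref{span} for $p=2$]
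View $\lambda$ as a form on $L=\bigoplus_{w\in\Sigma,\,w\nmid\infty}L_w$ which kills $uL$. It suffices to find $Q$ such that $\Sel_Q$ has rank one and $\lambda(\Sel_Q)\ne0$.

\emph{Step 1: reaching rank one.} Suppose that $\Sel_Q$ has rank at least $2$. Choose $\xi_1,\xi_2$ in its saturation which are independent modulo $u$. Apply Lemma \ref{cheb2} to $\xi_1/u$ and $\xi_2/u$ to get a new prime $\ell$ such that $\xi_1[\ell],\xi_2[\ell]$ is a basis of $V\otimes\Lambda$. For $\xi'\in\Sel_{Q\ell}$, reciprocity gives $\omega(\xi_i[\ell],\partial\xi')=0$, so $\partial\xi'=0$. Thus $\xi'\in\Sel_Q$, and $\xi'[\ell]=0$ by Lemma \ref{local2}(2). The rank has dropped. It is never zero, by Lemma \ref{class2}.

We may therefore assume that $\Sel_Q=\Lambda\xi$ with $\xi$ primitive. If $\lambda(\xi)\ne0$ we are done, so assume $\lambda(\xi)=0$.

\emph{Step 2: choosing one more prime.} Replace the condition $L$ by $\textup{Ker}\,\lambda$ in the definition of $\Sel_Q$. Let $\mathcal H\subset\HH^1(F,W^*)$ be the Selmer group of the orthogonal conditions. A class $\theta\in\mathcal H$ pairs with $L$ through $e(\theta)\lambda$, for a homomorphism $e:\mathcal H\to\F_2$.

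The group $\mathcal H[u]$ is finite. By Lemma \ref{local2}(1), the module $\varprojlim\mathcal H[u^j]$ lies in $\Sel_Q[1/u]$. On the other hand, $\mathcal H$ contains $\mathcal D=\xi\otimes\Lambda[1/u]/\Lambda$, by isotropy. Hence $u^j\mathcal H\subset\mathcal D$ for some $j$.

Identify $V$ with $\F_2^2$. Apply Lemma \ref{cheb2} to $\Theta=\mathcal H[u^j]$, with $j\geq1$, and to $\alpha=(e,e')$, where $e'(\xi/u)=1$. We obtain a new prime $\ell$ such that $\xi[\ell]$ is not divisible by $u$. So $\loc_\ell$ is injective on $\mathcal D$. If $\theta\in\mathcal H$ is trivial at $\ell$, then $u^j\theta=0$, and therefore $e(\theta)=0$.

Let $\Sel_Q^\ell$ be defined like $\Sel_Q$ but with no condition at $\ell$. By duality, what we have just shown means that there is $\xi_1\in\Sel_Q^\ell$ with $\lambda(\xi_1)\ne0$.

\emph{Step 3: the new generator.} The map $\partial$ on $\Sel_Q^\ell$ has kernel $\Lambda\xi$, and its image is orthogonal to $\xi[\ell]$. So $\xi,\xi_1$ is a basis of $\Sel_Q^\ell[1/u]$. The submodule $\Sel_{Q\ell}$ is non-zero by Lemma \ref{class2}, and it meets $\Lambda\xi$ trivially by Lemma \ref{local2}(2). Hence it has rank one, and $\Sel_{Q\ell}[1/u]$ contains $\xi_1+b\xi$ for some $b\in\Lambda[1/u]$.

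Choose $y\in L_\ell$ with $\partial y=\partial\xi_1$. The class $\loc_\ell(\xi_1+b\xi)-y$ lies in $L_\ell[1/u]$ and is unramified, so it is zero. Therefore
$$b\,\xi[\ell]=(y-\loc_\ell\xi_1)[\ell]\in V\otimes\Lambda,$$
and so $b\in\Lambda$. Since $\Sel_{Q\ell}$ is saturated, it contains $\xi_1+b\xi$. Finally $\lambda(\xi_1+b\xi)=\lambda(\xi_1)\ne0$.
\end{proof}

This completes the proof of Proposition \ref{key}.

\subsection{Proofs of the main theorems}
We recall three results.
\begin{itemize}
\item[-] On a smooth projective variety over a $v$-adic field, the class of a rational point in $\CH_0/p$ is locally constant \cite[Lem.~1.8]{Wi}.
\item[-] Let $U$ be smooth and geometrically integral over a number field $F_0$. Suppose given non-empty open subsets of $U(F_{0,w})$ at finitely many places $w$. Then there are a finite extension $F/F_0$ totally split at these places and a point of $U(F)$ lying in the given open subsets at all places above them \cite[Thm.~1.3]{MB}.
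\item[-] An elliptic curve $E$ over a totally real field $F$ is modular if $E[3]$ is absolutely irreducible over $F(\mu_3)$ \cite[Thm.~3]{FLS}.
\end{itemize}

\begin{lem}\label{almostall}
We have $\A_0(X/B)_\infty=0$. For each prime $p$, we have $\A_0(X/B)_v/p=0$ for almost all $v$.
\end{lem}

\begin{proof}
By the moving lemma, $\A_0(X/B)_v$ is generated by the norms of the classes $[y]-[sf(y)]$, where $y\in\cY(\kappa)$ and $\kappa/\Q_v$ is finite. By Lemma \ref{symbols}, these classes are symbols on fibres. A real point of an elliptic curve is the sum of a double and a real $2$-torsion point. So real symbols are divisible by $2$, while $\CH'_0(X_\R)$ is killed by $2$. This proves the first claim.

Let $v\ne p$ be a prime of good reduction for $X$, $B$ and $f$. By \cite[Cor.~0.10]{SS} and unramified class field theory \cite{KS}, $\CH_0(X_{\Q_v})/p$ is dual to $\HH^1(X_{\F_v},\Z/p)$, and likewise for $B$. By smooth proper base change, it suffices to show that
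$$f^*:\HH^1(B_{\overline\Q},\Z/p)\to\HH^1(X_{\overline\Q},\Z/p)$$
is bijective. The section gives injectivity. The fibres of $\cY\to U$ are simply connected, so an \'etale cover of $X_{\overline\Q}$ is induced over $U$ by its pullback along $s$. This pullback is unramified in codimension one on $B_{\overline\Q}$, since $s$ extends there. It extends to $B_{\overline\Q}$ by purity.
\end{proof}

\begin{lem}\label{approx}
For every prime $p$ and every finite set $S$ of primes, the map $\A_0(X/B)\to\bigoplus_{v\in S}\A_0(X/B)_v/p$ is surjective.
\end{lem}

\begin{proof}
Suppose not. Then there are forms $\varphi_v:\A_0(X/B)_v\to\F_p$, $v\in S$, not all zero, whose sum kills $\A_0(X/B)$. For some $v$ and some finite $\kappa/\Q_v$, the form $\varphi_v$ is non-zero on the norm of a class $[y]-[sf(y)]$ with $y\in\cY(\kappa)$. These points $y$ form an open set. As $\cY\to U$ is smooth, their images form a non-empty open set $\mathcal U\subset U(\kappa)$. We now choose data to which Proposition \ref{key} applies.

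\emph{The field $F_0$.} If $B$ is $\Q$-rational, put $\kappa_1=\kappa$. Shrink $\mathcal U$ so that the conductor exponents of all quadratic twists of $\cE_t$ and $\cE'_t$ are constant on it, and put $\mathcal U_1=\mathcal U$.

Otherwise the curves are separated. We then have local fields $\kappa_1,\kappa_2$ and non-empty open sets $\mathcal U_i\subset U(\kappa_i)$ such that the conductor exponents of $(\cE_t,\cE'_t)$ are $(1,0)$ on $\mathcal U_1$ and $(0,1)$ on $\mathcal U_2$.

Let $\mathcal G$ be the Galois group of the cover of $U$ which trivialises the $p$-torsion and the $3$-torsion of both curves. By weak approximation and Krasner's lemma, there is a totally real field $F_0$ of odd degree greater than $1$ with distinct places $P$, $w_0$ and $w_i$ whose completions are $\Q_p$, $\kappa$ and $\kappa_i$. We also require $F_0$ to be totally ramified at a prime which is unramified in the field of constants of the cover. Then the cover still has group $\mathcal G$ over $F_0$.

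\emph{The fibre.} We impose the following open conditions on $U$. At $P$ and at the real places we take all local points; they exist by hypothesis (1). At $w_0$ and $w_i$ we take $\mathcal U$ and $\mathcal U_i$. For each conjugacy class of $\mathcal G$, Chebotarev's theorem for schemes and Hensel's lemma provide a further place and a non-empty open set of local points with that Frobenius class.

There are a totally real extension $F/F_0$, split at all these places, and a point $t\in U(F)$ satisfying all these conditions. If $B$ is $\Q$-rational, we take $F=F_0$ and use weak approximation. Otherwise we use Moret-Bailly's theorem. We keep the names $P,w_0,w_i$ for chosen places of $F$ above them. The image of $G_F$ in $\mathcal G$ meets every conjugacy class, so it is all of $\mathcal G$.

Let $Y=\cY_t$. For $w$ above $v\in S$, let $\varphi_w$ be the composite of $\A_0(Y_{F_w})\to\A_0(X/B)_v$ with $\varphi_v$. Put $\varphi_w=0$ at the other places. Then $\sum\varphi_w$ kills $\A_0(Y)$. By Lemma \ref{symbols}, $\varphi_{w_0}$ is non-zero on a symbol coming from the twist by some local quadratic character $\delta_0$.

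Choose a quadratic character $\delta$ of $G_F$ equal to $\delta_0$ at $w_0$. In the rational case, let it equal $\delta_0$ at $w_1$ as well. In the other case, let it be trivial at $w_1$ and $w_2$. Let it also ramify at a prime not dividing $6p$ where $\cE_t$ and $\cE_t'$ have good reduction. Then $E=\cE_t^\delta$ and $E'=\cE_t'^\delta$ are independent at $p$ and at $3$, so they are modular. We have $Y=\Kum(E\times E')$, and $\varphi_{w_0}(\{a,b\})\ne0$ for some $a\in E(F_{w_0})$ and $b\in E'(F_{w_0})$.

\emph{The field $K$.} We choose a totally imaginary quadratic extension $K/F$ with prescribed behaviour at finitely many places. Let it be split at $P$ and inert at $w_0$. Let it be split at all places of bad reduction other than $w_0$ and the $w_i$.

In the rational case, let it be inert at $w_1$. The exponents at $w_0$ and $w_1$ are equal and $[F:\Q]$ is odd, so (b) holds. In the other case, making $w_1$ inert rather than split changes the parity in (b) for $E$ alone, and $w_2$ does the same for $E'$. So we can arrange (b). Condition (a) holds by construction.

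Finally, for each quadratic subextension $F'$ of $F(E[p],E'[p])/F$, let $K$ be ramified at a prime of good reduction, not dividing $2p$, which is inert in $F'$. By Lemma \ref{tower}, this prime has residue degree one in $K_\infty/F$. So $F'\not\subset K_\infty$. In particular $K$ is not one of the fields $F'$, and independence at $p$ persists over $K$. For $p=2$, the intersection $F(E[2],E'[2])\cap K_\infty$ is a Galois $2$-extension of $F$ with no quadratic subextension, so it is $F$. Thus (c) holds.

Proposition \ref{key} now gives $\varphi_{w_0}(\{a,b\})=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{almostall} and \ref{approx}, the map $\A_0(X/B)\to\prod_v\A_0(X/B)_v$ is surjective modulo every prime $p$. By successive approximation, it is surjective on $p$-adic completions. Taking the product over $p$ gives the first assertion.

The maps $f_*$ and $s_*$ split the first two terms of $(\E)$ for $X$ into the corresponding terms for $B$ and the relative terms. Every family in the relative local term is global, so it is orthogonal to $\Br X$. A family $z$ on $B$ is orthogonal to $\Br B$ if and only if $s_*z$ is orthogonal to $\Br X$, because $s^*:\Br X\to\Br B$ is surjective. The second assertion follows, and with it Theorem \ref{intro}.
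\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
The rational maps $(a,b)\mapsto(a,0)$ and $(a,b)\mapsto(0,b)$ induce commuting idempotents $e_1,e_2$ on the Chow groups of $Z$. They factor through $Z_1$ and $Z_2$. Let $z$ be an element of the middle term of $(\E)$ for $Z$ which is orthogonal to $\Br Z$. By hypothesis $e_1z$ and $e_2z$ are global, hence so is $e_1e_2z$.

It remains to treat $z'=(1-e_1)(1-e_2)z$. The image of $(1-e_1)(1-e_2)$ is generated by norms of classes $([a]-[0])\times([b]-[0])$ on fibres. By biadditivity, the involution $\iota=(-1,-1)$ fixes these classes. Let $\rho:Z\dashrightarrow X$ be the quotient by $\iota$. Then $\rho_*z'$ lies in $\prod_v\A_0(X/B)_v^\wedge$, so it is global by Theorem \ref{main}. Therefore $2z'=(1+\iota_*)z'=\rho^*\rho_*z'$ is global.
\end{proof}

\end{document}
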